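# The exact hypothesis for Helly's theorem in random normed modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Shi proved Helly's theorem for random normed modules with the countable concatenation property. We replace this hypothesis by a necessary and sufficient one: every functional almost attains its random norm. The same condition characterizes the validity of Goldstine's theorem. It is strictly weaker than countable concatenation, even for modules that are complete in the locally $L^0$-convex topology. The main step holds in every random normed module: a system of $n$ real equations is solved by combining almost norming vectors of just $n$ test functionals. We also strengthen Helly's conclusion to a principle of local reflexivity, again under a hypothesis weaker than countable concatenation.

## 1. Introduction

### Setting

Let $(\Omega,\mathcal F,P)$ be a probability space and let $K=\mathbb R$ or $\mathbb C$. Write $L^0=L^0(\mathcal F,K)$, and let $L^0_+$ and $L^0_{++}$ be its nonnegative and its a.s. strictly positive elements. Relations between random variables are understood a.s. The symbol $\bigvee$ denotes the essential supremum, which is always the supremum of a countable subfamily.

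A *random normed (RN) module* is an $L^0$-module $E$ with a map $\|\cdot\|:E\to L^0_+$ that vanishes only at $0$, is subadditive, and satisfies $\|\lambda x\|=|\lambda|\|x\|$ for $\lambda\in L^0$. Put $B_E=\{x:\|x\|\le1\}$. The dual $E^*$ consists of the $L^0$-linear maps $f:E\to L^0$ with $|f(x)|\le\rho\|x\|$ for some $\rho\in L^0_+$. Its norm is
$$\|f\|=\bigvee_{x\in B_E}|f(x)|=\bigvee_{x\in B_E}\operatorname{Re}f(x).$$

We call $E$ *stable* if it has the countable concatenation property: for every countable measurable partition $(A_k)$ and all $x_k\in E$, some $x\in E$ satisfies $1_{A_k}x=1_{A_k}x_k$ for all $k$. The *stable hull* of $E$ is
$$\widehat E=\{z\in E^{**}: 1_{A_k}z\in E\text{ for all }k,\text{ for some countable partition }(A_k)\}.$$
The words *dense*, *closed* and *complete* refer to the locally $L^0$-convex topology of [FKV]. Its basic neighbourhoods of $0$ are the sets $\{\|x\|\le\varepsilon\}$ with $\varepsilon\in L^0_{++}$.

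A *Helly system* consists of $f_1,\dots,f_n\in E^*$, $\xi_1,\dots,\xi_n\in L^0$ and $\beta\in L^0_+$ such that
$$\Big|\sum_i\lambda_i\xi_i\Big|\le\beta\Big\|\sum_i\lambda_if_i\Big\|\qquad(\lambda_1,\dots,\lambda_n\in L^0).\tag{1}$$
We say that *Helly's theorem holds in $E$* if, for every Helly system and every $\varepsilon\in L^0_{++}$, there is $x\in E$ with
$$f_i(x)=\xi_i\quad(1\le i\le n),\qquad\|x\|\le\beta+\varepsilon.\tag{2}$$
Condition (1) is clearly necessary for (2) to be solvable for all $\varepsilon$.

### Previous results

Guo and Shi [GS, Theorem 1.5] proved that Helly's theorem holds in every stable RN module; see also [Sh]. Zhao and Shi [ZS, Theorem 1.2] proved Goldstine's theorem, in form (iv) of Theorem B below, for stable modules. Both [GS] and [ZS] give a non-stable counterexample, and in that sense describe stability as necessary.

The Boolean-valued transfer principle of Avilés and Zapata [AZ] later gave a general way to carry classical theorems over to stable modules. It does not apply to non-stable ones. Recent results, such as the random Riesz lemma [YG], also assume stability. To my knowledge, [GS] and [ZS] remain the best results on these two theorems, and the modules in which they hold have not been characterized.

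### New results

The first theorem makes no assumption on the module.

**Theorem A.** *Let $E$ be any RN module. Fix a Helly system of $n$ equations and $\varepsilon\in L^0_{++}$. Put $d=n$ if $K=\mathbb R$ and $d=2n$ if $K=\mathbb C$. Then there are $g_1,\dots,g_d$ in the $L^0$-span of $f_1,\dots,f_n$, and $\delta\in L^0_{++}$, with the following property.*

*For any $x_1,\dots,x_d\in B_E$ there are real random variables $t_j$ with $\sum_j|t_j|\le\beta+\varepsilon$ such that $x=\sum_jt_jx_j$ satisfies (2) on the event*
$$\bigcap_{j=1}^d\{\operatorname{Re}g_j(x_j)\ge\|g_j\|-\delta\}.$$

This leads to the following condition on $E$.

> **(N)** For all $f\in E^*$ and $\delta\in L^0_{++}$ there is $x\in B_E$ with $\operatorname{Re}f(x)\ge\|f\|-\delta$ a.s.

Condition (N) is not automatic. The definition of $\|f\|$ gives the inequality only outside a set of small probability.

**Theorem B.** *For an RN module $E$ the following are equivalent.*

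(i) *$E$ satisfies (N).*

(ii) *Helly's theorem holds in $E$ for single equations.*

(iii) *Helly's theorem holds in $E$ for all finite systems.*

(iv) *Goldstine's theorem holds in $E$: for all $z\in B_{E^{**}}$, $f_1,\dots,f_n\in E^*$ and $\delta\in L^0_{++}$, some $x\in B_E$ satisfies $|f_i(x)-z(f_i)|\le\delta$ for all $i$.*

The next theorem shows that Theorem B strictly contains the Helly theorem of [GS] and the Goldstine theorem of [ZS]. Two random norms are *equivalent* if each is bounded by an $L^0_{++}$-multiple of the other.

**Theorem C.**

(a) *Helly's theorem holds for every equivalent random norm on $E$ if and only if $E$ is dense in $\widehat E$.*

(b) *If the norm comes from an $L^0$-valued inner product, then Helly's theorem holds in $E$ if and only if $E$ is dense in $\widehat E$.*

(c) *Suppose $\Omega$ has an infinite partition into sets of positive probability. Then there is a complete RN module in which Helly's theorem holds, but which is neither stable nor dense in its stable hull.*

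If $\Omega$ has no partition as in (c), then every RN module over it is stable.

Finally, we strengthen the conclusion. Helly's theorem corresponds to the case of the next result in which $M$ has one generator and $M_0=0$.

**Theorem D (local reflexivity).** *Let $E$ be dense in $\widehat E$. Let $M\subset E^{**}$ be a finitely generated submodule, and let $M_0\subset M\cap E$ be a stable submodule, for example a finitely generated one. Let $f_1,\dots,f_n\in E^*$ and $\varepsilon\in L^0_{++}$. Then there is an $L^0$-linear map $T:M\to E$ that is the identity on $M_0$ and satisfies*
$$\big|\|Tz\|-\|z\|\big|\le\varepsilon\|z\|,\qquad f_j(Tz)=z(f_j)\qquad(z\in M,\ 1\le j\le n).\tag{3}$$
*Moreover, an arbitrary RN module $E$ admits such maps for all $M,f_j,\varepsilon$ with $M_0=M\cap E$ if and only if $E$ is stable.*

The classical principle of local reflexivity is due to Lindenstrauss–Rosenthal [LR] and Johnson–Rosenthal–Zippin [JRZ]. For stable $E$, the existence of $T$ is what the transfer principle predicts. The new parts of Theorem D are the non-stable case and the converse. We prove all of it directly.

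Without stability, only finitely many vectors can be combined. An argument that covers the dual sphere by a net needs a number of vectors depending on $\varepsilon(\omega)$, and this number may be unbounded. We use exposed points to obtain a bound depending only on $n$.

## 2. Standard tools

We use the following published results.

* **Hahn–Banach** ([G]; see also [ZS, Proposition 1.1]). A bounded $L^0$-linear functional on a submodule of an RN module extends to the whole module with the same random norm. No stability is needed. In particular, $E$ embeds isometrically in $E^{**}$.
* **Straszewicz's theorem** [Sc, §1.4]. A nonempty compact convex subset of $\mathbb R^d$ is the closed convex hull of its exposed points. A point is *exposed* if it is the unique maximizer of some linear functional on the set.
* **Steinitz's theorem** [Sc, §1.3]. If $V\subset\mathbb R^e$, $e\geq1$, and $p$ is interior to $\operatorname{conv}V$, then $p$ is interior to the convex hull of at most $2e$ points of $V$.
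* **Measurable minimizers** [AB, Theorem 18.19]. Let $S$ be a nonempty compact metric space, and let $\varphi:\Omega\times S\to\mathbb R$ be measurable in $\omega$ and continuous in $s$. Then some measurable map $\omega\mapsto s(\omega)$ minimizes $\varphi(\omega,\cdot)$.

Duals are stable, since values of functionals can be glued. Finitely generated RN modules are stable, since coefficients can be glued. The module $\widehat E$ is stable. Restriction identifies $(\widehat E)^*$ isometrically with $E^*$, because each element of $\widehat E$ agrees with elements of $E$ on the pieces of a countable partition.

## 3. Relative interiors of $L^0$-convex sets

For a nonempty compact convex set $D\subset\mathbb R^d$, let $h_D(u)=\max_{y\in D}\langle u,y\rangle$, and let $\operatorname{ri}D$ be its relative interior.

A *test* is a tuple $\tau=(u_1,\dots,u_{2d},\delta)$ with $u_j\in\mathbb Q^d$ and rational $\delta>0$. It is *symmetric* if $u_{d+j}=-u_j$ for $j\le d$. It is *good for $(D,p)$* if $p\in\operatorname{conv}\{y_1,\dots,y_{2d}\}$ whenever
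$$y_j\in D,\qquad\langle u_j,y_j\rangle>h_D(u_j)-\delta\qquad(1\le j\le 2d).$$

**Lemma 1.** *If $p\in\operatorname{ri}D$, then some test is good for $(D,p)$. If $D=-D$, the test can be chosen symmetric.*

*Proof.* If $D$ is a point, every test is good. Otherwise let $V$ be the set of exposed points of $D$. A convex set has the same relative interior as its closure, so Straszewicz's theorem gives $\operatorname{ri}D=\operatorname{ri}\operatorname{conv}V$. By Steinitz's theorem in the affine hull $L$ of $D$, there are $v_1,\dots,v_{2d}\in V$, with repetitions allowed, and $r>0$ such that
$$\{y\in L:|y-p|\le2r\}\subset\operatorname{conv}\{v_1,\dots,v_{2d}\}.\tag{4}$$

Suppose $y_j\in L$ and $|y_j-v_j|<r$ for all $j$. For each unit vector $w$ parallel to $L$, (4) gives $\max_j\langle w,y_j-p\rangle\geq r$. By separation in $L$, it follows that $p\in\operatorname{conv}\{y_j\}$.

Let $w_j$ expose $v_j$. By compactness there is a rational $\delta>0$ such that, for all $j$ and all $y\in D$,
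$$\langle w_j,y\rangle>h_D(w_j)-3\delta\quad\Longrightarrow\quad|y-v_j|<r.$$
Choose $u_j\in\mathbb Q^d$ with $|\langle u_j-w_j,y\rangle|\le\delta$ on $D$. Then $\langle u_j,y\rangle>h_D(u_j)-\delta$ implies $\langle w_j,y\rangle>h_D(w_j)-3\delta$. So the test is good.

Now suppose $D=-D$. It suffices to arrange $v_{d+j}=-v_j$ in (4), since the $w_j$ and $u_j$ can then be chosen in opposite pairs. For small $\eta>0$ we have $(1+\eta)p\in\operatorname{conv}V$. Hence $p=\sum t_jv_j$ with $v_j\in V$ and $\sum|t_j|<1$. Take such a representation with the fewest terms.

Its vectors are linearly independent. Indeed, suppose $\sum s_jv_j=0$ is a nontrivial relation, with its sign chosen so that $\sum\operatorname{sgn}(t_j)s_j\le0$. Replace $t$ by $t+\theta s$ and increase $\theta$ from $0$ until a coefficient vanishes. This removes a term without increasing $\sum|t_j|$, a contradiction.

Extend these vectors to a basis of $L=\operatorname{span}V$ contained in $V$. Then $p$ is interior, relative to $L$, to $\operatorname{conv}\{\pm v_j\}$. Repeat vectors if necessary to obtain $d$ opposite pairs. ∎

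Let $C\subset L^0(\mathcal F,\mathbb R^d)$ be nonempty. Assume that $C$ is *$L^0$-convex*, meaning closed under convex combinations with random coefficients. Assume also that $C$ is *bounded*, meaning $|y|\le\rho$ for all $y\in C$ and some $\rho\in L^0_+$. For random vectors $u$, put
$$h(u)=\bigvee_{y\in C}\langle u,y\rangle.$$

Choose a countable subset of $C$ that realizes this supremum for every $u\in\mathbb Q^d$. Fix representatives bounded everywhere by a finite representative of $\rho$. Close the family under rational convex combinations, and also under negation if $C=-C$. Enumerate the resulting functions as $(c_k)$, and put
$$D(\omega)=\overline{\{c_k(\omega):k\ge1\}}.$$
This set is compact and convex, and it is symmetric if $C=-C$.

Every $y\in C$ satisfies a.s. $\langle u,y(\omega)\rangle\le h_{D(\omega)}(u)$ for all rational $u$. Hence $y(\omega)\in D(\omega)$ a.s. Since also $c_k\in C$, every random vector $u$ satisfies
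$$h(u)(\omega)=\sup_k\langle u(\omega),c_k(\omega)\rangle=h_{D(\omega)}(u(\omega))\quad\text{a.s.}\tag{5}$$

**Proposition 2.** *Let $p$ be a random vector with $p(\omega)\in\operatorname{ri}D(\omega)$ a.s. There are random vectors $u_1,\dots,u_{2d}$ and $\delta\in L^0_{++}$ with the following property. For any $y_1,\dots,y_{2d}\in C$ there are $s_j\in L^0_+$ with $\sum s_j=1$ such that*
$$p=\sum_js_jy_j\quad\text{on}\quad\bigcap_{j=1}^{2d}\{\langle u_j,y_j\rangle\ge h(u_j)-\delta\}.$$
*If $C=-C$, one can take $u_{d+j}=-u_j$.*

*Proof.* For a test $\tau=(u_1,\dots,u_{2d},\delta)$, let $G_\tau$ be the set of $\omega$ for which $\tau$ is good for $(D(\omega),p(\omega))$. We first show that $G_\tau$ is measurable.

The set $Z=\{(q,y_1,\dots,y_{2d}):q\in\operatorname{conv}\{y_j\}\}$ is closed. Each slice
$$\{y\in D(\omega):\langle u_j,y\rangle>h_{D(\omega)}(u_j)-\delta\}$$
is relatively open in $D(\omega)$, so the points $c_k(\omega)$ lying in it are dense in it. Therefore
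$$G_\tau=\bigcap_{k_1,\dots,k_{2d}}\Big(\{(p,c_{k_1},\dots,c_{k_{2d}})\in Z\}\cup\bigcup_j\{\langle u_j,c_{k_j}\rangle\le\sup_k\langle u_j,c_k\rangle-\delta\}\Big),$$
which is measurable.

By Lemma 1, the countably many sets $G_\tau$ cover almost all of $\Omega$. If $C=-C$, the symmetric tests suffice, and we use only those. Enumerate the tests and choose at each $\omega$ the first good one. Let $u_j(\omega)$ be its vectors, and let $\delta(\omega)$ be half its tolerance.

By (5), $p(\omega)\in\operatorname{conv}\{y_j(\omega)\}$ a.s. on the stated event. Take for $(s_j)$ a measurable minimizer of $|p-\sum s_jy_j|$ over the simplex. ∎

In particular, suppose every $\langle u,\cdot\rangle$ can be maximized on $C$ up to any error in $L^0_{++}$. Then $C$ contains every measurable selection of $\operatorname{ri}D$, although $C$ is assumed neither closed nor stable.

## 4. Proofs of Theorems A and B

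*Proof of Theorem A.* Identify $K^n$ with $\mathbb R^d$, with inner product $\langle u,y\rangle=\operatorname{Re}\sum_i\overline{u^{(i)}}y^{(i)}$. Put
$$F(x)=(f_1(x),\dots,f_n(x)),\qquad C=F(B_E).$$
The set $C$ is nonempty, bounded, symmetric and $L^0$-convex. Let $h$ and $D$ be as in Section 3. For a random vector $u$, put $g_u=\sum_i\overline{u^{(i)}}f_i$. Then
$$\langle u,F(x)\rangle=\operatorname{Re}g_u(x),\qquad h(u)=\|g_u\|.$$

Let $\xi=(\xi_1,\dots,\xi_n)$. By (1) and (5), almost surely $\langle u,\xi(\omega)\rangle\le\beta(\omega)h_{D(\omega)}(u)$ for all rational $u$. Thus $\xi(\omega)\in\beta(\omega)D(\omega)$. By symmetry $0\in\operatorname{ri}D(\omega)$. Since $\beta/(\beta+\varepsilon)<1$, it follows that
$$p:=\frac{\xi}{\beta+\varepsilon}\in\operatorname{ri}D\quad\text{a.s.}$$

Take $u_j$ and $\delta$ from the symmetric case of Proposition 2, and set $g_j=g_{u_j}$ for $j\le d$. Given $x_1,\dots,x_d\in B_E$, apply the proposition to $y_j=F(x_j)$ and $y_{d+j}=-y_j$. Its event is exactly the event in Theorem A. On that event,
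$$p=\sum_{j\le d}(s_j-s_{d+j})F(x_j).$$
The coefficients $t_j=(\beta+\varepsilon)(s_j-s_{d+j})$ have the required properties. ∎

*Proof of Theorem B.* For (i)⇒(iii), use (N) to choose $x_1,\dots,x_d$ so that the event in Theorem A has probability one. The implication (iii)⇒(ii) is trivial.

(ii)⇒(i). The equation $f(x)=\|f\|$ is a Helly system with $\beta=1$. Take a solution with $\|x\|\le1+\eta$, where $\eta=\delta/(1+\|f\|)$. Then $x/(1+\eta)$ is the vector required by (N).

(iii)⇒(iv). The equations $f_i(x)=z(f_i)$ form a Helly system with $\beta=1$. Take a solution with $\|x\|\le1+\eta$, where $\eta=\delta/(1+\max_i\|f_i\|)$. Then $x/(1+\eta)$ works.

(iv)⇒(i). By Hahn–Banach there is $z\in B_{E^{**}}$ with $z(f)=\|f\|$. Apply (iv) to $z$ and $f$. ∎

## 5. Proof of Theorem C

**Stable modules satisfy (N).** Choose $x_k\in B_E$ with $\sup_k\operatorname{Re}f(x_k)=\|f\|$. Let $A_k$ be the event that $k$ is the first index with $\operatorname{Re}f(x_k)>\|f\|-\delta$. Gluing the $x_k$ along $(A_k)$ gives the required vector.

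**Modules dense in their hull satisfy (N).** By the stable case there is $z\in B_{\widehat E}$ with $\operatorname{Re}f(z)\ge\|f\|-\delta/2$. Choose $\eta\in L^0_{++}$ with $\eta\le1$ and $4\eta\|f\|\le\delta$. Take $x\in E$ with $\|x-(1-\eta)z\|\le\eta$. Then $\|x\|\le1$ and $\|x-z\|\le2\eta$, so $\operatorname{Re}f(x)\ge\|f\|-\delta$.

Density in the hull is unchanged by equivalent renorming. Theorem B therefore gives the "if" parts of (a) and (b).

For the converses, we must approximate a given $z\in\widehat E$ by elements of $E$. After multiplying by an element of $L^0_{++}$, we may assume $\|z\|=1_A$ for some event $A$. Fix $\delta\in L^0_{++}$.

**The converse in (a).** By Hahn–Banach there is $f\in(\widehat E)^*=E^*$ with $f(z)=\|f\|=1_A$. On $\widehat E$ define
$$\|x\|'=|f(x)|+\|x-f(x)z\|.$$
Then $\|x\|\le\|x\|'\le3\|x\|$ and $\|z\|'=1_A$. So the new norm of $f$ is $1_A$, on $\widehat E$ and hence on $E$.

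By (N) for $(E,\|\cdot\|')$, some $x\in E$ satisfies $\|x\|'\le1$ and $|f(x)|\ge1_A-\delta$. Multiply $x$ by $1_A$ and by a unimodular random scalar, so that $f(x)\ge0$. On $A$ we then have $1-\delta\le f(x)\le1$ and $\|x-f(x)z\|\le\delta$. Off $A$, both $x$ and $z$ vanish. Thus $\|x-z\|\le2\delta$.

**The converse in (b).** Extend the inner product to $\widehat E$ by gluing. The functional $\langle\cdot,z\rangle$ has norm $1_A$. By (N), some $x\in B_E$ satisfies $\operatorname{Re}\langle x,z\rangle\ge1_A-\delta$. Expanding the square gives $\|1_Ax-z\|^2\le2\delta$.

**Proof of (c).** Let $(\Omega_k)_{k\ge1}$ be a partition into sets of positive probability, and let $\nu=k$ on $\Omega_k$. Define
$$H=\{(x_j)_{j\ge1}:x_j\in L^0,\ x_j=0\text{ on }\{\nu<j\}\},\qquad\|x\|=\sum_j|x_j|.$$
This is a stable RN module. It is also complete. Indeed, a Cauchy net is Cauchy in probability, so it has a limit in probability in $H$. Since the sets $\{y:\|y-x\|\le\varepsilon\}$ are closed under convergence in probability, the net converges to that limit in the locally $L^0$-convex topology.

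Let $s(x)$ be the random number of nonzero coordinates of $x$, and put
$$E=\{x\in H:s(x)\text{ is essentially bounded}\}.\tag{6}$$
This is a submodule containing every $1_{\Omega_k}H$, so $\widehat E=H$. It omits the vector $(1_{\{\nu\ge j\}})_j$, so it is not stable.

Given $x\in H$, let $\varepsilon$ be half the least modulus of a nonzero coordinate of $x$, with $\varepsilon=1$ where $x=0$. Then $\varepsilon\in L^0_{++}$, and $\|y-x\|\le\varepsilon$ implies $s(y)\ge s(x)$. Hence $E$ is closed in $H$. It is therefore complete and not dense in $H$.

Every $f\in E^*$ has the form $f(x)=\sum_{j\le\nu}a_jx_j$ with $a_j\in L^0$, as one checks on each $\Omega_k$. Thus $\|f\|=\max_{j\le\nu}|a_j|$. This value is attained at a vector $x\in B_E$ supported on the first maximizing index. So (N) holds, and Theorem B applies. ∎

The module (6) is complete and all its functionals attain their norms. It is not reflexive, because $E^{**}$ is stable. So it also shows that James's reflexivity theorem fails without stability in the locally $L^0$-convex topology.

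## 6. Proof of Theorem D

We need a relative form of the finite-rank structure theory of [GS] and [CKV]. To work *over* an event $A$ means to replace $E$ by $1_AE$, regarded as an RN module with base $A$.

**Lemma 3.** *Let $M$ be a finitely generated RN module and $M_0$ a stable submodule. Over each piece of some finite partition, $M$ has a basis $z_1,\dots,z_m$ such that $z_1,\dots,z_k$ is a basis of $M_0$, for some $0\le k\le m$. Moreover, writing $z_a=\sum a_iz_i$ and $|a|_1=\sum|a_i|$, there is $\kappa\in L^0_{++}$ with*
$$\kappa|a|_1\le\|z_a\|\le\kappa^{-1}|a|_1\qquad(a\in(L^0)^m).\tag{7}$$

*Proof.* Let $Q:(L^0)^r\to M$ be $L^0$-linear and onto. The submodules $S_0=\ker Q$ and $S_1=Q^{-1}(M_0)$ are stable, and $S_0\subset S_1$. For $l=0,1$ and $i\le r$, the set
$$I_{l,i}=\{s_i:s\in S_l,\ s_1=\dots=s_{i-1}=0\}$$
is a stable ideal of $L^0$. Such an ideal contains the indicators of the supports of its elements, and by stability it contains their essential supremum. So it has the form $1_AL^0$.

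After a finite partition, each $I_{l,i}$ is therefore $0$ or $L^0$. Put $J_l=\{i:I_{l,i}=L^0\}$, so that $J_0\subset J_1$. For each $i\le r$, choose $v^i\in(L^0)^r$ whose first $i-1$ coordinates are $0$ and whose $i$th coordinate is $1$. Take $v^i\in S_0$ if $i\in J_0$, and $v^i\in S_1$ if $i\in J_1$.

The $v^i$ form a basis of $(L^0)^r$. Successive elimination of coordinates shows that $\{v^i:i\in J_l\}$ spans $S_l$. The vectors $Qv^i$ with $i\notin J_0$, listing those with $i\in J_1$ first, form the required basis.

For (7) we may assume $m\ge1$. The upper estimate is the triangle inequality. On rational vectors $a\in K^m$, the map $a\mapsto\|z_a\|(\omega)$ is a.s. Lipschitz, so it extends to a continuous function $q(\omega,\cdot)$. Approximation by simple functions gives $\|z_a\|(\omega)=q(\omega,a(\omega))$ for random $a$.

Let $a$ be a measurable minimizer of $q$ on $\{|a|_1=1\}$, and let $B$ be the event that the minimum is $0$. Then $1_Bz_a=0$, so $P(B)=0$ by linear independence. This gives the lower estimate. ∎

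Finite gluing is possible in every module. So in proving existence in Theorem D, we may assume that $M$ has a basis as in Lemma 3, with $m\ge1$.

**Step 1: $E$ is stable.** We adapt the classical arguments of Dean [D] and Stegall [St]. The vectors $Tz_i$ can now be glued along countable partitions. After partitioning and decreasing $\kappa$ and $\varepsilon$, we may thus assume that both are constants in $(0,1]$.

Put $\delta=\varepsilon\kappa^2/4$. Let $W$ be a finite $\delta$-net, for $|\cdot|_1$, in $\{w\in K^m:|w|_1=1\}$ that contains the coordinate vectors. For $w\in W$ put
$$r_w=\|z_w\|\in[\kappa,\kappa^{-1}],\qquad e_w=\sum_{i\le k}w_iz_i\in E.$$
Since $E^*$ is stable, it satisfies (N). So there are $g_w\in B_{E^*}$ with $\operatorname{Re}z_w(g_w)\ge r_w-\delta$. Add these functionals to the list $(f_j)$.

Give $Y=L^0\times E^W$ the norm
$$\|(t,y)\|=\max\big(|t|,\ \max_w\|y_w\|/r_w\big).$$
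Give $X=L^0\times E^{m-k}$ the norm induced by the injective map $R:X\to Y$,
$$R(t,x_{k+1},\dots,x_m)=\Big(t,\ \big(te_w+\sum_{i>k}w_ix_i\big)_{w\in W}\Big).$$
Then $X$ is a stable RN module. Consider in $X$ the equations
$$t=1,\qquad f_j(x_i)=z_i(f_j)\quad(i>k,\text{ all }j).\tag{8}$$
Their left sides are bounded functionals, because $W$ contains the coordinate vectors.

We claim that (8) is a Helly system with $\beta=1$. A linear combination of the equations has left side $g(t,x)=\lambda t+\sum_{i>k}\varphi_i(x_i)$ and right side $\lambda+\sum_{i>k}z_i(\varphi_i)$, where $\varphi_i\in E^*$. By Hahn–Banach, $g=G\circ R$ for some $G\in Y^*$ of the same norm. Write $G(t,y)=\mu t+\sum_w\psi_w(y_w)$ with $\psi_w\in E^*$. Then
$$\|g\|=|\mu|+\sum_wr_w\|\psi_w\|,\qquad\lambda=\mu+\sum_w\psi_w(e_w),\qquad\varphi_i=\sum_ww_i\psi_w.$$
Consequently
$$\Big|\lambda+\sum_{i>k}z_i(\varphi_i)\Big|=\Big|\mu+\sum_wz_w(\psi_w)\Big|\le\|g\|,$$
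which proves the claim.

By Theorem B, (8) has a solution $(1,x)$ of norm at most $1+\delta$. Define $Tz_i=z_i$ for $i\le k$ and $Tz_i=x_i$ for $i>k$. Then $T$ is the identity on $M_0$, and $f_j(Tz)=z(f_j)$ for all $z\in M$. Using the functionals $g_w$ for the lower bound, we obtain
$$r_w-\delta\le\|Tz_w\|\le(1+\delta)r_w.$$
Thus $\big|\|Tz_w\|-\|z_w\|\big|\le\delta/\kappa$ for $w\in W$, and $\|Tz_i\|\le2/\kappa$ for all $i$.

Let $a$ be random with $|a|_1=1$. On the event $\{|a-w|_1\le\delta\}$,
$$\big|\|Tz_a\|-\|z_a\|\big|\le\frac{2\delta}\kappa+\frac\delta\kappa+\frac\delta\kappa=\varepsilon\kappa\le\varepsilon\|z_a\|.$$
These events cover $\Omega$ as $w$ ranges over $W$. Homogeneity now gives (3).

**Step 2: $E$ is dense in $\widehat E$.** The modules $E$ and $\widehat E$ have the same dual and bidual. Step 1, with $\varepsilon/2$ in place of $\varepsilon$, gives a map $T_0:M\to\widehat E$.

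Put $\eta=\varepsilon\kappa/6$. For each $i>k$, choose $y_i\in E$ with $\|T_0z_i-y_i\|\le\eta$. The equations
$$f_j(u)=f_j(T_0z_i-y_i)\qquad(1\le j\le n)$$
form a Helly system in $E$ with $\beta=\eta$. By Theorem C(a), they have a solution $u_i\in E$ with $\|u_i\|\le2\eta$.

Set $Tz_i=y_i+u_i$ for $i>k$ and $Tz_i=z_i$ for $i\le k$. Then $T$ maps into $E$, fixes $M_0$, and satisfies $f_j\circ T=f_j\circ T_0$. By (7),
$$\|(T-T_0)z_a\|\le3\eta|a|_1\le\tfrac\varepsilon2\|z_a\|.$$
This proves (3).

**Step 3: the last assertion.** If $E$ is stable, then so is $M\cap E$, and we may take it as $M_0$.

Conversely, let $z\in\widehat E$, with $1_{A_l}z\in E$ for a countable partition $(A_l)$. Put $M=L^0z$, and let $T:M\to E$ be $L^0$-linear and fix $M\cap E$. Then $1_{A_l}Tz=T(1_{A_l}z)=1_{A_l}z$ for all $l$. Hence $z=Tz\in E$, so $E$ is stable. ∎

## 7. Sharpness

In 7.2–7.4, $\Omega_k$ and $\nu$ are as in the proof of Theorem C(c).

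**7.1. For real scalars, the number $d=n$ in Theorem A is optimal.** In $L^0(\mathcal F,\ell^1_n)$, require every coordinate to equal $1$, with $\beta=n$. Every functional attains its norm at a random signed coordinate vector. No combination of fewer than $n$ such vectors equals $(1,\dots,1)$.

**7.2. The number of equations in Theorem B cannot be random.** In the module (6), consider the equations $x_j=1_{\{\nu\ge j\}}$ for $j\ge1$. At each $\omega$, only $\nu(\omega)$ of them are nontrivial. They satisfy (1) with $\beta=\nu$, but they have no solution in $E$.

**7.3. The hypothesis of Theorem D is strictly weaker than stability.** Let $E$ consist of those $x\in L^0(\mathcal F,\ell^2)$ for which there is an integer $m$ such that $x(\omega)$ is finitely supported a.s. on $\{\nu>m\}$. Its stable hull is $L^0(\mathcal F,\ell^2)$. Truncation at a random index shows that $E$ is dense in this hull. It contains no constant vector of infinite support, so it is not stable.

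**7.4. The hypothesis of Theorem D cannot be weakened to (N).** Let $E\subset H$ be as in (6). Let $M\subset H\subset E^{**}$ be generated by
$$z=(1_{\{\nu\ge j\}})_j,\qquad z'=(j1_{\{\nu\ge j\}})_j.$$
On $\Omega_k$ we have $\|az+bz'\|=q_k(a,b):=\sum_{j=1}^k|a+jb|$.

Let $\mathcal S_k$ be the set of seminorms on $K^2$ that are sums of the moduli of $k-1$ linear forms, with zero forms allowed. The function $q_k$ fails to be real-differentiable at each of the $k$ points $(-j,1)$, $1\le j\le k$. A member of $\mathcal S_k$ can fail at no more than $k-1$ of these points. So $q_k\notin\mathcal S_k$.

The coefficients of any $q\in\mathcal S_k$ with $q\le2q_k$ lie in a fixed compact set. Hence there is $\varepsilon_k\in(0,1)$ such that no $q\in\mathcal S_k$ satisfies $|q-q_k|\le\varepsilon_kq_k$.

Put $\varepsilon=\varepsilon_k$ on $\Omega_k$, and suppose $T:M\to E$ satisfies the norm estimate in (3). Choose $k$ larger than the essential bound of $s(Tz)+s(Tz')$. For almost every $\omega\in\Omega_k$, the seminorm $q(a,b)=\|aTz(\omega)+bTz'(\omega)\|_1$ belongs to $\mathcal S_k$. It satisfies $|q-q_k|\le\varepsilon_kq_k$ at rational points, and hence everywhere. This is a contradiction.

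**7.5. The implication (ii)⇒(iii) does not hold system by system.** We construct a system of two equations such that each linear combination of them is solvable in $B_E$, although (2) fails for $\beta=1$ and some $\varepsilon$. So Theorem B is not a formal reduction to one equation.

Let $\Omega=\{1,2,\dots\}$ with all points of positive mass, let $K=\mathbb R$, and let $\mathcal U$ be a free ultrafilter on $\Omega$. Put $\varepsilon(k)=1/(2k)$. Let $C$ consist of the random vectors $y=(y_1,y_2)$ with $|y_1|,|y_2|\le2$ such that, for all sufficiently large integers $m$,
$$\Big\{k:\big|y_1(k)-\tfrac mk\,y_2(k)\big|\le1-\varepsilon(k)\Big\}\in\mathcal U.$$
The set $C$ is closed under finite absolutely convex combinations with random coefficients.

Let $E$ be the module of finitely supported families $x=(x_y)_{y\in C}$ in $L^0$, with $\|x\|=\sum|x_y|$. Put $F(x)=\sum x_y\,y$. The two coordinates of $F$ belong to $E^*$, and $F(B_E)=C$. The system $F(x)=(1,0)$ has no solution with $\|x\|\le1+\varepsilon$, because $1/(1+\varepsilon)>1-\varepsilon$ everywhere.

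It remains to find, for each random $\lambda=(\lambda_1,\lambda_2)$, some $y\in C$ with $\langle\lambda,y\rangle=\lambda_1$. We define $y$ on a set in $\mathcal U$ and put $y=(1,0)$ elsewhere.

If $\{|\lambda_2|\ge|\lambda_1|\}\in\mathcal U$, take $y=(0,\lambda_1/\lambda_2)$ on this set, with $0/0=0$. Otherwise, on its complement put $a=-\lambda_2/\lambda_1\in(-1,1)$ and $y=(1+\sigma a,\sigma)$ for a constant $\sigma$. Then $\langle\lambda,y\rangle=\lambda_1$ and
$$y_1-\tfrac mky_2=1+\sigma\big(a-\tfrac mk\big).$$
Choose $\sigma=1/2$ if $\{k:ka(k)\le m_0\}\in\mathcal U$ for some integer $m_0$, and $\sigma=-1/2$ otherwise. In either case, for each large $m$, the displayed quantity lies in $[0,1-1/(2k)]$ on a set in $\mathcal U$. Thus $y\in C$.
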